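\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Counting Hamilton cycles in dense hypergraphs by a first moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Montgomery and Pavez-Sign\'e: if the minimum codegree of an $n$-vertex $k$-graph exceeds the threshold for Hamilton $\ell$-cycles by $\gamma n$, and $(k-\ell)\mid n$, then it has $\exp(n\log n-\Theta(n))$ Hamilton $\ell$-cycles. One application of Markov's inequality shows that half of all orderings of the vertices can be made into Hamilton $\ell$-cycles by rearranging intervals of bounded average length. The Hamilton paths with prescribed ends that this requires are obtained from the existence theorem for cycles by counting $4$-cycles in an auxiliary graph.
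\end{abstract}

\section{Introduction}
Degree conditions that force a spanning subgraph tend to force very many copies of it. By Dirac's theorem~\cite{Dirac} from 1952, minimum degree $n/2$ guarantees a Hamilton cycle in a graph with $n\ge3$ vertices. In 2003, S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} found $c^nn!$ Hamilton cycles under the same condition, for a constant $c>0$, and in 2009 Cuckler and Kahn~\cite{CK} reached the optimal value $c=1/2-o(1)$. Montgomery and Pavez-Sign\'e~\cite{MPS} proved a bound of the form $c^nn!$ for Hamilton $\ell$-cycles in hypergraphs, under an asymptotically optimal codegree condition (Theorem~\ref{thm:main} below).

This note gives a simpler proof of their theorem. The idea can already be seen in an $n$-vertex graph $G$ with $\delta(G)\ge(1/2+\gamma)n$. Call a set $U$ good if $\delta(G[U])\ge(1/2+\gamma/4)|U|$, and bad otherwise. Arrange the vertices around a circle at random, and cut the circle into \emph{as many good intervals as possible}, where each interval has length at least a large constant $m$ and neighbouring intervals share an endpoint. Each interval can be rearranged into a path with the same endpoints, and this gives a Hamilton cycle. If an interval is long, then one of its halves is bad, or else we would have cut it. Long bad intervals are rare, so the squares of the lengths sum to $O(n)$ in expectation. When this sum is $O(n)$, there are only $e^{O(n)}$ ways to undo the rearrangement. Hence $G$ has at least $e^{-O(n)}n!$ Hamilton cycles.

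We recall the existence theorem for hypergraphs in Section~\ref{sec:dirac}. In Section~\ref{sec:counting} we state the counting theorem and compare our proof with earlier ones.

\subsection{Dirac-type conditions for Hamilton $\ell$-cycles}\label{sec:dirac}
The edges of a \emph{$k$-graph} $H$ are sets of $k$ vertices. Its \emph{minimum codegree} $\delta(H)$ is the largest $d$ such that any $k-1$ vertices lie together in at least $d$ edges. For $1\le\ell<k$, a \emph{Hamilton $\ell$-cycle} is a spanning subgraph whose edges are intervals in some cyclic ordering of $V(H)$, each sharing exactly $\ell$ vertices with the next. The codegree threshold for such a cycle was found by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} when $(k-\ell)\mid k$, and by K\"uhn, Mycroft and Osthus~\cite{KMO} in the other cases. Set
\[
\delta_{k,\ell}=\begin{cases}
1/2&\text{if }(k-\ell)\mid k,\\[2pt]
\dfrac{1}{\lceil k/(k-\ell)\rceil(k-\ell)}&\text{if }(k-\ell)\nmid k.
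\end{cases}
\]

\begin{theorem}[\cite{Dirac,KMO,RRS}]\label{thm:exist}
Let $1\le\ell<k$ and $\gamma>0$, and let $n$ be a sufficiently large multiple of $k-\ell$. Then every $n$-vertex $k$-graph $H$ with $\delta(H)\ge(\delta_{k,\ell}+\gamma)n$ has a Hamilton $\ell$-cycle.
\end{theorem}

\subsection{Counting results}\label{sec:counting}
For minimum codegree at least $(1/2+\gamma)n$, Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} showed that there are $\exp(n\log n-\Theta(n))$ Hamilton $\ell$-cycles. In this range, lower bounds that are sharp up to a factor $e^{o(n)}$ are due to Ferber, Krivelevich and Sudakov~\cite{FKS} for $\ell<k/2$, to Ferber, Hardiman and Mond~\cite{FHM} for $\ell<k-1$, and to Joos and Xie~\cite{JX} for all $\ell$. The main theorem of~\cite{MPS} applies all the way down to the threshold.

\begin{theorem}[{\cite[Theorem 1.2]{MPS}}]\label{thm:main}
Given $1\le\ell<k$ and $\gamma>0$, there are $n_0$ and $C$ with the following property. If $n\ge n_0$ is a multiple of $k-\ell$ and $H$ is an $n$-vertex $k$-graph with $\delta(H)\ge(\delta_{k,\ell}+\gamma)n$, then the number of Hamilton $\ell$-cycles in $H$ is at least $\exp(n\log n-Cn)$.
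\end{theorem}

We keep the plan of~\cite{MPS}, which is to divide the vertices into small parts in many ways and to cover each part by a path with prescribed ends. Like that paper, we take Theorem~\ref{thm:exist} as given. Both steps of the plan become simpler.

In~\cite{MPS}, the sizes of the parts are fixed in advance. One must then bound below the probability that linearly many dependent events all hold, and this is done by repeated random halving, with conditioning and a degree error that is tracked from level to level. Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} instead redistribute the vertices of the bad parts, while Joos, Lang and Sanhueza-Matamala~\cite{JLS} pass to perfect matchings in an auxiliary hypergraph. (These two papers also obtain spread distributions, which we do not.) We let the sizes depend on the random ordering. As a result no part is ever bad, and linearity of expectation suffices.

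The paths with prescribed ends are found in~\cite{GGJKO,MPS} using the absorbing lemmas of~\cite{RRS} and~\cite{KMO}, according to whether $k-\ell$ divides $k$. The second case relies on strong hypergraph regularity and also needs a theorem on perfect matchings. We use none of these results. Our leftover vertices span a cycle by Theorem~\ref{thm:exist}, and we insert this whole cycle at a single place, which is supplied by the Cauchy--Schwarz inequality.

Besides Theorem~\ref{thm:exist} and Hoeffding's inequality, we quote only the standard connecting lemma, on which~\cite{GGJKO,MPS} also depend. It is not necessary to reprove that lemma, but the appendix does so briefly, to show that nothing from~\cite{KMO,RRS} has to be assumed beyond the statement of Theorem~\ref{thm:exist}.

\section{Proofs}
Fix $1\le\ell<k$, and write $s=k-\ell$ and $\delta=\delta_{k,\ell}$. For a $(k-1)$-set $S$ in a $k$-graph $H$, let $d(S,U)$ be the number of its \emph{neighbours} in $U$, that is, of vertices $v\in U$ with $S\cup\{v\}\in E(H)$. Bold letters denote tuples of vertices, and juxtaposition denotes concatenation. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

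For large $n$ with $s\mid n$, an ordering $v_1\dots v_n$ of $V(H)$ is a \emph{Hamilton ordering} if $\{v_{i+1},\dots,v_{i+k}\}\in E(H)$ whenever $s\mid i$, with indices modulo $n$. These edges form a Hamilton $\ell$-cycle. Each Hamilton $\ell$-cycle arises from at least one and at most $nk^{2n}$ orderings, since $v_{i+1}$ is one of the at most $k^2$ vertices that share an edge of the cycle with $v_i$. It is therefore enough to find $e^{-O(n)}n!$ Hamilton orderings. If $s\mid k$, then $\delta_{k,\ell}=\delta_{k,k-1}$, and a Hamilton ordering for $k-1$ is also one for $\ell$. So we assume from now on that $\ell=k-1$ or $s\nmid k$.

\subsection{The partitioning lemma}
Given $H$ and $\gamma$, call $U\subseteq V(H)$ \emph{good} if $\delta(H[U])\ge(\delta+\gamma/4)|U|$, and \emph{bad} otherwise. We begin with the usual estimate for random sets.

\begin{proposition}\label{prop:sample}
Let $1/n\le1/t\ll\gamma,1/k$, and let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\delta+\gamma)n$.
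\begin{enumerate}[label=\upshape(\roman*)]
\item If $|Z|\le\gamma n/4$ and $U$ is a uniformly random $t$-subset of $V(H)\setminus Z$, then, for each $(k-1)$-set $S$, we have $\mathbb P\big(d(S,U)<(\delta+\gamma/2)t\big)\le e^{-\gamma^2t/8}$.
\item A uniformly random $t$-subset of $V(H)$ is bad with probability at most $t^{-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), $d(S,U)$ is hypergeometric with mean at least $(\delta+3\gamma/4)t$. By Hoeffding's inequality~\cite{Hoeffding}, it falls $\lambda t$ below its mean with probability at most $e^{-2\lambda^2t}$. Take $\lambda=\gamma/4$.

For (ii), draw the vertices one at a time. For each choice of $k-1$ draws, condition on the set $S$ they produce, and apply (i) with $Z=S$ to the other $t-k+1$ draws. As $(\delta+\gamma/2)(t-k+1)\ge(\delta+\gamma/4)t$, the set is bad with probability at most $t^{k-1}e^{-\gamma^2(t-k+1)/8}\le t^{-4}$.
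\end{proof}

\begin{definition}
For an ordering $\sigma=v_1\dots v_n$ of $V(H)$ and $0\le i<j\le n$, let $\sigma[i,j]=\{v_{i+1},\dots,v_{j+\ell}\}$, with indices modulo $n$. An \emph{$m$-partition} of $\sigma$ is a sequence $0=p_0<p_1<\dots<p_r=n$ of multiples of $s$ such that each set $\sigma[p_{i-1},p_i]$ is good and each \emph{length} $n_i=p_i-p_{i-1}$ is at least $m$.
\end{definition}

\begin{lemma}\label{lem:partition}
Let $1/n\ll1/m\ll\gamma,1/k$ with $s\mid n$, and let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\delta+\gamma)n$. Then at least $n!/2$ orderings of $V(H)$ have an $m$-partition with $\sum_in_i^2\le4mn$.
\end{lemma}

\begin{proof}
Let $X(\sigma)$ be the sum of $(j-i)^2$ over all pairs $0\le i<j\le n$ for which $j-i\ge m$ and $\sigma[i,j]$ is bad. If $\sigma$ is uniformly random, then $\sigma[i,j]$ is a uniformly random set of a fixed size, which is at least $j-i$. Proposition~\ref{prop:sample}(ii) gives
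\[
\mathbb EX\le n\sum_{t\ge m}t^2\cdot t^{-4}\le n/2.
\]
By Markov's inequality, at least half of the orderings satisfy $X(\sigma)\le n$.

Fix such an ordering. As $V(H)$ is good, $(0,n)$ is an $m$-partition. Choose an $m$-partition with $r$ as large as possible. If $n_i\ge3m$, then the middle third of $[p_{i-1},p_i]$ contains a multiple $p$ of $s$. By maximality, one of $\sigma[p_{i-1},p]$ and $\sigma[p,p_i]$ is bad, and it contributes at least $n_i^2/9$ to $X(\sigma)$. Different values of $i$ give different terms of $X(\sigma)$, so
\[
\sum_in_i^2\le3m\sum_in_i+9X(\sigma)\le4mn.\qedhere
\]
\end{proof}

\subsection{Hamilton $\ell$-paths with prescribed ends}
An \emph{$\ell$-path} is a sequence $v_1\dots v_t$ of distinct vertices, with $t\ge\ell$ and $s\mid(t-\ell)$, such that $\{v_{i+1},\dots,v_{i+k}\}$ is an edge whenever $s\mid i$ and $0\le i\le t-k$. It goes \emph{from} its first $\ell$-tuple \emph{to} its last, and these are its \emph{ends}. An $\ell$-path to $\bx$ and an $\ell$-path from $\bx$ that are otherwise disjoint combine into one $\ell$-path.

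The connecting lemma below is \cite[Lemma 2.4]{RRS} when $\ell=k-1\ge2$, and \cite[Corollary 5.4]{KMO} when $s\nmid k$. For $k=2$, a common neighbour gives the path.

\begin{lemma}[\cite{KMO,RRS}]\label{lem:connect}
Let $1/n\ll1/L\ll\gamma,1/k$, and let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\delta+\gamma)n$. For any disjoint $\ell$-tuples $\ba,\bb$ of distinct vertices, $H$ has an $\ell$-path from $\ba$ to $\bb$ with at most $L$ vertices.
\end{lemma}

We now show that the path can be made spanning. This statement appears in \cite[Lemma 3.7]{GGJKO} for $\ell=k-1$ and in \cite[Lemma 2.6]{MPS} in general. From those proofs we keep the outline, which goes back to~\cite{RRS}: set aside a short path and a random reservoir, and cover the rest using Theorem~\ref{thm:exist}. What differs is the choice of the short path and the way it takes in the leftover vertices. The latter is a hypergraph version of patching two cycles along a $4$-cycle (see, for example,~\cite{Karp}).

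\begin{lemma}\label{lem:path}
Let $1/n\ll\gamma,1/k$ with $s\mid(n-\ell)$, and let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\delta+\gamma)n$. For any disjoint $\ell$-tuples $\ba,\bb$ of distinct vertices, $H$ has an $\ell$-path from $\ba$ to $\bb$ containing every vertex.
\end{lemma}

\begin{proof}
Let $V=V(H)$, $q=s\ell$, $N=n^{q+\ell}$ and $\beta=n^{-1/5}$. Implicit constants depend only on $k$ and $\gamma$. Note that Theorem~\ref{thm:exist} and Lemma~\ref{lem:connect} apply within large good sets, with $\gamma/4$ in place of $\gamma$.

A \emph{segment} is an $\ell$-path $\by\bx$ with $\by\in V^q$ and $\bx\in V^\ell$. It \emph{fits} an $\ell$-path $P$ if we can write $P=A\bu\bw B$, where $s\mid|A|$, $\bu\in V^q$ and $\bw\in V^\ell$, so that $\bu\bx$ and $\by\bw$ are segments. In this case, if a set $W$ disjoint from $P$ has a Hamilton ordering $\bx M\by$, then
\begin{equation}\label{eq:insert}
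A\,\bu\,\bx M\by\,\bw B\quad\text{is an $\ell$-path on $V(P)\cup W$ with the same ends as $P$.}
\end{equation}
Indeed, the blocks $A$, $\bu$, $\bx M$ and $\by$ have lengths divisible by $s$, so a required edge starting in one of them runs at most $\ell\le q$ places past that block. It is thus an edge of $P$, of $\bu\bx$, of the cycle on $W$, or of $\by\bw$, respectively. The required edges starting in $\bw B$ are edges of $P$.

\medskip\noindent\emph{A short path that almost every segment fits.}
For an $\ell$-path $P$, let $G_P$ be the bipartite graph between $V^q$ and $V^\ell$ whose edges are the segments that avoid $P$ and $\bb$ and do not fit $P$. Start with $P=\ba$, and do the following for as long as $e(G_P)\ge\beta N$.

By two applications of Cauchy--Schwarz, there are at least $e(G_P)^4/N^2\ge\beta^4N^2$ quadruples $(\bu,\bw,\by,\bx)$ for which $\bu\bw$, $\bu\bx$, $\by\bw$ and $\by\bx$ are all edges of $G_P$. Choose $\bu\bw$ occurring in at least $\beta^4N$ of them. Using Lemma~\ref{lem:connect}, extend $P$ by $O(1)$ vertices outside $\bb$ so that it finishes with $\bu\bw$. All the corresponding segments $\by\bx$ now fit $P$, so $G_P$ loses at least $\beta^4N$ edges, and it gains none.

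There are at most $\beta^{-4}=n^{4/5}$ rounds. In particular, each connection has to avoid only $o(n)$ vertices, which justifies the use of Lemma~\ref{lem:connect}. We finish with $|P|=o(n)$ and $e(G_P)<\beta N$.

\medskip\noindent\emph{A reservoir in which every segment fits.}
Let $R$ be a uniformly random set of $t=\lceil\log^2n\rceil$ vertices outside $P$ and $\bb$. The expected number of edges of $G_P$ whose vertices all lie in $R$ is at most $\beta N(2t/n)^{q+\ell}=o(1)$. Also $n^{k-1}e^{-\gamma^2t/8}=o(1)$. By Proposition~\ref{prop:sample}(i), we can therefore fix $R$ so that every segment in $R$ fits $P$, and $d(S,R)\ge(\delta+\gamma/2)t$ for every $(k-1)$-set $S\subseteq V$. Consequently, any set that differs from $R$ in $O(1)$ vertices is good.

\medskip\noindent\emph{Covering the vertices.}
Apply Theorem~\ref{thm:exist} to the vertices outside $P$, $R$ and $\bb$, omitting fewer than $s$ of them for divisibility. Deleting fewer than $s$ vertices from the end of the resulting Hamilton ordering leaves an $\ell$-path $Q$. Join $P$ to $Q$, and then $Q$ to $\bb$, each time applying Lemma~\ref{lem:connect} to the unused part of $R$ together with the two ends concerned. This gives an $\ell$-path $P'$ from $\ba$ to $\bb$ that begins with $P$.

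The set $W=V\setminus V(P')$ differs from $R$ in $O(1)$ vertices, and $s\mid|W|$ because $n\equiv|P'|\equiv\ell\pmod s$. By Theorem~\ref{thm:exist}, $H[W]$ has a Hamilton ordering. Read cyclically, this ordering has a segment starting after each multiple of $s$. Only $O(1)$ of these $|W|/s$ segments meet $W\setminus R$, so one of them, say $\by\bx$, lies in $R$ and hence fits $P'$. Rotate the ordering by a multiple of $s$ to the form $\bx M\by$, and apply~\eqref{eq:insert} to $P'$.
\end{proof}

\subsection{Counting Hamilton $\ell$-cycles}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $1/n\ll1/m\ll\gamma,1/k$. Let $\sigma$ be one of the orderings given by Lemma~\ref{lem:partition}, with its $m$-partition $p_0,\dots,p_r$. Since $\sum_in_i^2\le4mn<n^2$, we have $r\ge2$. Each $\sigma[p_{i-1},p_i]$ is therefore a good set of exactly $n_i+\ell$ vertices.

By Lemma~\ref{lem:path}, applied with $\gamma/4$, each of these intervals can be rearranged into an $\ell$-path without moving its first $\ell$ or last $\ell$ vertices. The intervals overlap only in these fixed vertices, so rearranging them all produces a Hamilton ordering $\tau$.

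We can recover $\sigma$ from $\tau$, the set $\{p_1,\dots,p_r\}$, and a permutation of the positions $p_{i-1}+1,\dots,p_i$ for each $i$. There are at most $2^n$ choices for the set, and then at most $\prod_in_i!\le\exp(\sum_in_i^2)\le e^{4mn}$ choices for the permutations. The number of Hamilton orderings is thus at least
\[
\frac{n!}{2^{n+1}e^{4mn}}=\exp(n\log n-O(n)).
\]
Each Hamilton $\ell$-cycle accounts for at most $nk^{2n}$ of them, and the theorem follows.
\end{proof}

\appendix
\section{A direct proof of Lemma~\ref{lem:connect}}
The ideas here are known. The periodic walks come from \cite[Proposition 3.1]{KMO}, and turning a walk into a path inside a blow-up is standard; see Sun~\cite{Sun} for a closely related argument. We use Erd\H{o}s's theorem~\cite{Erdos} in the following form: for fixed $m$, $L$ and $c>0$, and a sufficiently large set $V$, every subset of $V^m$ of size at least $c|V|^m$ contains a product $U_1\times\dots\times U_m$ with $|U_i|=L$ for all $i$.

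\begin{proof}[Proof of Lemma~\ref{lem:connect}]
An \emph{$\ell$-walk} is defined like an $\ell$-path, except that vertices may repeat. Let $F$ be a $k$-graph with $\delta(F)>\delta|V(F)|$. For ordered edges $e,f$ of $F$, write $e\to f$ if some $\ell$-walk starts with $e$ and finishes with $f$. This relation is transitive, and it holds in the following two cases, where powers denote repetition.
\begin{enumerate}[label=(\alph*)]
\item The edges $e$ and $f$ differ in at most one position. Take the walk $ef^s$.
\item We have $s\nmid k$, and $e$ and $f$ agree outside positions $j$ and $j+1$. Choose $i\in\{1,2\}$ with $s\nmid(i-1)k+j$, and take $e^if^{s+1-i}$. Any $k$ consecutive entries form the set $e$ or the set $f$, except possibly those starting just after position $(i-1)k+j$, which are not required to form an edge.
\end{enumerate}
It follows that $e\to f$ whenever $e$ and $f$ agree outside position $k$ and one other position. Indeed, if $s\nmid k$, then (b) allows us to reorder edges freely, so we may make these two positions adjacent and use (b) again. If $s\mid k$, then $\delta=1/2$, so the initial $(k-1)$-tuples of $e$ and $f$ have a common neighbour, and we use (a) three times. Hence $e\to f$ for all disjoint $e$ and $f$: change the first $k-1$ entries one at a time, completing each intermediate tuple by any neighbour.

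Now take $1/L\ll1/m\ll\gamma,1/k$. Let $(u_1,\dots,u_m)$ be a uniformly random tuple of distinct vertices outside $\ba$ and $\bb$, with vertex set $U$. As in Proposition~\ref{prop:sample}(ii), with probability at least $1/2$ every $(k-1)$-set in $U\cup\ba\cup\bb$ has at least $(\delta+\gamma/4)m$ neighbours in $U$. When this holds, greedily extend $\ba$ forwards and $\bb$ backwards, using vertices of $U$, to disjoint $\ell$-paths whose last and first edge, respectively, lie in $U$. Joining these edges in $F=H[U]$ gives an $\ell$-walk from $\ba$ to $\bb$ whose other entries all lie in $U$.

The number of possibilities for the labelled $k$-graph $H[U\cup\ba\cup\bb]$ is bounded in terms of $m$ and $k$. So $\Omega(n^m)$ of these tuples give the same labelled $k$-graph, and admit the same labelled walk, which we may take to have at most $L$ entries. By Erd\H{o}s's theorem, these tuples include a product $U_1\times\dots\times U_m$ with $|U_i|=L$ for all $i$. The sets $U_i$ are disjoint, as every tuple has distinct entries. Replacing the occurrences of each $u_i$ in the walk by distinct vertices of $U_i$ gives the required $\ell$-path.
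\end{proof}

\end{document}
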